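\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\me}{\widetilde{\alpha}}

\begin{document}
\title[Zeta functions and minimal exponents]{Archimedean zeta functions and minimal exponents of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f=(f_1,\ldots,f_l):\C^n\rightarrow\C^l$ be a polynomial mapping, and let $b_{\f}$ be the Bernstein-Sato polynomial of the ideal generated by its components. We prove that the largest pole of $|\f|^{2s}/\Gamma(s+l)$ is the largest root of $b_{\f}$ that remains after a factor $s+l$ is removed, and that the order of the pole equals the multiplicity of the root. For a complete intersection this root is the negative of the minimal exponent. Thus the theorem of Davis, L\H{o}rincz and Yang on hypersurfaces holds in every codimension, and higher rational and higher Du Bois singularities are detected by the volumes of the tubes $\{|\f|\leq\epsilon\}$. The leading Laurent coefficient is a measure. Using this, we compute the minimal exponent of every weighted homogeneous isolated complete intersection singularity in the Du Bois range, with no transversality hypothesis on the equations. An example shows that outside this range the weights and degrees do not determine it.
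\end{abstract}
\maketitle

\section{Introduction}

Consider a polynomial mapping $\f=(f_1,\ldots,f_l):\C^n\rightarrow\C^l$, and write $|\f|^2=\sum_i|f_i|^2$. For a test function $\Phi$, the integral
\[
Z_\Phi(s,\f)=\int_{\C^n}\Phi(x)\,|\f(x)|^{2s}\,|dx|
\]
converges when $\re(s)>0$. It extends meromorphically to $\C$ by the work of Atiyah \cite{At} and of Bernstein and Gel'fand \cite{B-G}. A log-principalization of the ideal $(f_1,\ldots,f_l)$ provides a list of candidate poles, and shows that the first pole is the negative of the log canonical threshold, see \cite{L-V-Z}. To decide which of the other candidates are poles is much harder, since the integrals are no longer positive and cancellation does occur.

If $\f$ is a submersion, the poles are those of $\Gamma(s+l)$. We call these poles trivial. If $\f$ defines a complete intersection with rational singularities, the first pole is the trivial pole $-l$, and it says nothing about how singular $\f^{-1}(0)$ is. The problem is then to find the first non-trivial pole and its order.

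For $l=1$ the answer involves Saito's minimal exponent \cite{Sa2}. Loeser \cite{Lo} treated isolated singularities, and Musta\c{t}\u{a} and Popa asked about the general case. Davis, L\H{o}rincz and Yang \cite{D-L-Y} proved that the largest pole of $|f|^{2s}/\Gamma(s+1)$ is the largest root of $b_f(s)/(s+1)$, with the same multiplicity. For $l>1$, Chen, Dirks, Musta\c{t}\u{a} and Olano \cite{C-D-M-O} defined the minimal exponent of a local complete intersection. Dirks \cite{Di} showed that its negative is the largest root of $b_{\f}(s)/(s+l)$, where $b_{\f}$ is the polynomial of Budur, Musta\c{t}\u{a} and Saito \cite{B-M-S}. As far as we know, this invariant has not been identified with a pole of $Z_\Phi(s,\f)$, except when it coincides with the log canonical threshold.

In this paper we determine the first non-trivial pole and its order for all $l$ and all $\f$, see Theorem \ref{main}. The pole is present for every nonnegative test function that does not vanish at the point under consideration. This gives analytic characterizations of $k$-rational and $k$-Du Bois complete intersections, see Corollaries \ref{higher} and \ref{tubes}.

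We pass to the function $g=\sum_iy_if_i$, as in \cite{Mu} and \cite{C-D-M-O}, and apply the theorem of \cite{D-L-Y} to it. Two things must then be controlled. First, $|\f|^{2s}$ is an average of $|g|^{2s}$ over $y$, and a pole could cancel in the average. The Hodge-theoretic positivity used in \cite{D-L-Y} excludes this, see Proposition \ref{sign}. Second, the locus $y=0$ contributes integer roots to $b_{\f}$ which the average does not see. We show that, apart from the factor $s+l$, they affect neither the largest root nor its multiplicity, see Proposition \ref{large}. This recovers the theorem of Dirks and adds the multiplicity to it.

In the last section we turn to weighted homogeneous complete intersections. Chen, Dirks and Musta\c{t}\u{a} \cite{C-D-M2} bounded the minimal exponent from above in terms of the weights and degrees. They proved equality when all the weights are equal and the equations define smooth projective hypersurfaces meeting transversally. We prove equality for arbitrary weights and any isolated singularity, provided that the sum of the weights is at least the sum of the degrees. We also treat non-isolated singularities, see Theorem \ref{weighted}. The condition on the weights cannot be dropped, see Example \ref{ex}.

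We work only over $\C$, and we make no claim about the poles beyond the first non-trivial one. Already for $l=1$ a root of $b_f$ need not be a pole \cite{D-L-Y}.

\section{Zeta Functions and Bernstein-Sato Polynomials of Mappings}

\subsection{Conventions}\label{conv}

The polynomials $f_1,\ldots,f_l$ are nonzero, $V$ is the subscheme of $\C^n$ which they define, and $p$ is a point of $V$. We put $\N=\{0,1,\ldots\}$ and
\[
\widetilde{Z}_\Phi(s,\f)=\frac{Z_\Phi(s,\f)}{\Gamma(s+l)}.
\]
Functions on open subsets of affine space are regarded as distributions by means of the Lebesgue measure. A test function $\Phi$ is called \textit{positive at} $p$ if $\Phi\geq0$, $\Phi(p)>0$, and its support lies in a sufficiently small neighborhood of $p$.

Let $c_p$ be the log canonical threshold of $(f_1,\ldots,f_l)$ at $p$. Recall that
\begin{equation}\label{lct}
c_p\leq\operatorname{codim}_pV\leq l.
\end{equation}

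\begin{proposition}[\cite{L-V-Z}]\label{first}
The poles of $Z_\Phi(s,\f)$ are negative rational numbers. If $\Phi$ is positive at $p$, the largest one is $-c_p$.
\end{proposition}

\subsection{Bernstein-Sato polynomials}\label{bs}

Let $h\neq0$ be a regular function on a Zariski open subset $Y$ of an affine space, and assume that $h$ has a zero. Its Bernstein-Sato polynomial $b_h$ is the minimal polynomial of $s$ acting on $\mathcal{D}_Y[s]h^s/\mathcal{D}_Y[s]h^{s+1}$. Its roots are negative rational numbers. It is the least common multiple of the local polynomials $b_{h,q}$, $q\in Y$, and the locus where a given polynomial divides $b_{h,q}$ is Zariski closed.

We write $\widetilde{b}_h=b_h/(s+1)$. Likewise $\widetilde{b}_{h,q}=b_{h,q}/(s+1)$ if $h(q)=0$, and $\widetilde{b}_{h,q}=1$ otherwise. One has $\widetilde{b}_{h,q}\neq1$ exactly when $h(q)=0$ and $dh(q)=0$. The \textit{minimal exponent} $\me_q(h)$ is the negative of the largest root of $\widetilde{b}_{h,q}$, or $\infty$ if there is no root. See \cite{Sa2}, \cite{M-P1} and the references there.

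Budur, Musta\c{t}\u{a} and Saito \cite{B-M-S} attached a polynomial $b_{\f}$ to the ideal $(f_1,\ldots,f_l)$ on any Zariski open $X\subset\C^n$. For all small enough $X\ni p$ it is the same polynomial $b_{\f,p}$. Set
\[
W=X\times\C^l,\qquad Y=X\times(\C^l\smallsetminus\{0\}),\qquad g(x,y)=\sum_{i=1}^ly_if_i(x).
\]
All we need about $b_{\f}$ is the following theorem of Musta\c{t}\u{a} \cite{Mu}:
\begin{equation}\label{mustata}
b_{\f}=\widetilde{b}_{g|_W}.
\end{equation}
When $V$ has codimension $l$ at $p$, its minimal exponent $\me_p(V)$ is defined in \cite{C-D-M-O} through the $V$-filtration, and it is proved there that
\begin{equation}\label{cdmo}
\me_p(V)=\min_{y\neq0}\me_{(p,y)}(g).
\end{equation}

\begin{definition}
We put $\widetilde{b}_{\f,p}=b_{\f,p}/(s+l)$ if $b_{\f,p}(-l)=0$, and $\widetilde{b}_{\f,p}=b_{\f,p}$ otherwise.
\end{definition}

\subsection{The first non-trivial pole}

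If $\f$ is a submersion at $p$, then $\widetilde{Z}_\Phi(s,\f)$ is entire for $\Phi$ supported near $p$. Our main result describes all the other cases.

\begin{theorem}\label{main}
Let $\f$ and $p$ be as in \ref{conv}, and assume that $\f$ is not a submersion at $p$. Then $\widetilde{b}_{\f,p}\neq1$. Let $-\alpha$ be its largest root and $m$ the multiplicity of this root. There is a neighborhood of $p$ such that the following assertions hold for test functions $\Phi$ supported in it.

\noindent(1) $\widetilde{Z}_\Phi(s,\f)$ is holomorphic on $\re(s)>-\alpha$.

\noindent(2) There are a sign and a positive Radon measure $\nu$, both independent of $\Phi$, such that $p$ lies in the support of $\nu$ and
\[
\lim_{s\rightarrow-\alpha}(s+\alpha)^m\,\widetilde{Z}_\Phi(s,\f)=\pm\int\Phi\,d\nu.
\]
In particular, if $\Phi$ is positive at $p$, then $-\alpha$ is the largest pole of $\widetilde{Z}_\Phi(s,\f)$, and its order is $m$.

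\noindent(3) If $V$ has codimension $l$ at $p$, then $\alpha=\me_p(V)$.
\end{theorem}

\begin{proof}
In Proposition \ref{average} we prove these assertions with $\widetilde{b}_{g|_Y}$ in place of $\widetilde{b}_{\f,p}$, for $X$ small. By Propositions \ref{small} and \ref{large}, the two polynomials have the same largest root, with the same multiplicity.
\end{proof}

\begin{corollary}\label{higher}
Assume that $V$ has codimension $l$ at $p$. Let $\Phi$ be positive at $p$ and let $k\in\N$. Then

\noindent(1) $V$ is $k$-Du Bois near $p$ if and only if $\widetilde{Z}_\Phi(s,\f)$ has no pole in $\re(s)>-l-k$;

\noindent(2) $V$ is $k$-rational near $p$ if and only if $\widetilde{Z}_\Phi(s,\f)$ has no pole in $\re(s)\geq-l-k$.
\end{corollary}

\begin{proof}
The two properties are equivalent to $\me_p(V)\geq l+k$ and to $\me_p(V)>l+k$, respectively, by \cite{M-P2}, \cite{C-D-M-O} and \cite{C-D-M1}.
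\end{proof}

The weighted volume $\int_{|\f|^2\leq\epsilon}\Phi\,|dx|$ has an asymptotic expansion in terms $\epsilon^a(\log\epsilon)^j$ as $\epsilon\rightarrow0$, see \cite{AVG}. For a submersion only the terms $\epsilon^l,\epsilon^{l+1},\ldots$ occur.

\begin{corollary}\label{tubes}
In the situation of Theorem \ref{main}, let $\Phi$ be positive at $p$. Apart from $\epsilon^l,\epsilon^{l+1},\ldots$, the largest term which occurs with a nonzero coefficient is $\epsilon^\alpha(\log\epsilon)^{m}$ if $\alpha\in l+\N$, and $\epsilon^\alpha(\log\epsilon)^{m-1}$ otherwise.
\end{corollary}

\begin{proof}
By the Mellin transform, the highest power of $\log\epsilon$ accompanying $\epsilon^a$ is one less than the order of $-a$ as a pole of $Z_\Phi(s,\f)=\Gamma(s+l)\widetilde{Z}_\Phi(s,\f)$.
\end{proof}

\section{The Leading Coefficient for One Function}

In this section $h$ is a function on $Y$ as at the beginning of \ref{bs}.

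\begin{theorem}[\cite{D-L-Y}]\label{dly}
On every small enough neighborhood of $q\in Y$, the family of distributions $|h|^{2s}/\Gamma(s+1)$ is holomorphic on $\re(s)>-\me_q(h)$. If $\me_q(h)$ is finite, then $-\me_q(h)$ is a pole, and its order is its multiplicity as a root of $\widetilde{b}_{h,q}$.
\end{theorem}

We also need to know that the leading coefficient has constant sign. This comes from the positivity argument on which \cite{D-L-Y} is based. We recall its ingredients and deduce the statement in the form that we will use.

\subsection{Polarizations on nearby cycles}

Let $B=\bigoplus_{i\geq0}\mathcal{O}_Y\partial_t^i\delta$ be the direct image of $\mathcal{O}_Y$ under the graph embedding of $h$. It carries the filtration $F_kB=\bigoplus_{i\leq k}\mathcal{O}_Y\partial_t^i\delta$ and the Kashiwara-Malgrange filtration $V^\bullet B$. We embed $B$ in $\mathcal{O}_Y[h^{-1},s]h^s$ by $u\mapsto u(s)$, where $s=-\partial_tt$ and
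\[
(\partial_t^k\delta)(s)=(-1)^ks(s-1)\cdots(s-k+1)\,h^{s-k}.
\]
For $0<\beta\leq1$, the operator $N=s+\beta$ is nilpotent on $M=\gr_V^\beta B$. Let $L_\bullet M$ be its monodromy filtration, centered at $0$, and for $j\geq0$ let $P_j\subset\gr^L_jM$ be the kernel of $N^{j+1}$. All these modules receive the induced filtration $F$. We use three facts.

\smallskip
\noindent(H1) For $k\in\N$, one has $\me_q(h)\geq k+\beta$ for all $q$ if and only if $F_kB\subset V^\beta B$. See \cite{Sa3}, \cite{M-P1}.

\smallskip
\noindent(H2) The formula $S(u,v)=\operatorname{Res}_{s=-\beta}u(s)\overline{v(\bar{s})}$ defines a pairing on $M$ with values in distributions, and $N$ is self-adjoint for it. Up to a constant sign, $S(N^j\cdot,\cdot)$ polarizes the pure Hodge module $(P_j,F)$. Moreover
\[
F_k\gr^L_jM=F_kP_j\oplus N\big(F_{k-1}\gr^L_{j+2}M\big)\qquad(j\geq0).
\]
See \cite{Sa1}, \cite{S-S}, \cite{D-L-Y}.

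\smallskip
\noindent(H3) Let $(P,F)$ be a pure Hodge module with polarization $S$ and with $F_{k-1}P=0$. Then, for a nonzero section $u$ of $F_kP$, the distribution $S(u,u)$ is a nonzero measure of constant sign. See \cite{S-S}, \cite{D-L-Y}.

\subsection{The sign of the leading coefficient}

\begin{proposition}\label{sign}
Assume that $\widetilde{b}_h\neq1$. Let $-\alpha$ be its largest root and $m$ the multiplicity of this root. Then
\[
\mu=\lim_{s\rightarrow-\alpha}(s+\alpha)^m\frac{|h|^{2s}}{\Gamma(s+1)}
\]
is a nonzero Radon measure on $Y$ of constant sign. Its support is the set of points $q$ such that $(s+\alpha)^m$ divides $\widetilde{b}_{h,q}$.
\end{proposition}

\begin{proof}
By Theorem \ref{dly}, the limit exists as a distribution and has the stated support, which is nonempty. Write $\alpha=k+\beta$ with $k\in\N$ and $0<\beta\leq1$. The order of $-\alpha$ as a pole of $|h|^{2s}$ is $e=m$ if $\beta<1$, and $e=m+1$ if $\beta=1$.

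By (H1), $\partial_t^k\delta$ has a class $u\in F_kM$. For $i\geq0$,
\begin{equation}\label{res}
S(N^iu,u)=\operatorname{Res}_{s=-\beta}\,(s+\beta)^i\big(s(s-1)\cdots(s-k+1)\big)^2|h|^{2(s-k)}.
\end{equation}
This vanishes for $i\geq e$, and it is a nonzero real multiple of $\mu$ for $i=e-1$. Let $j$ be minimal with $u\in L_jM$. Since $N$ is self-adjoint, $S(L_a,L_b)=0$ when $a+b<0$. Hence $S(N^iu,u)=0$ for $i>j$, and so $j\geq e-1$.

We claim that $F_{k-1}\gr^L_iM=0$ for $i\geq j$. This is clear if $k=0$, so let $k\geq1$. If $\beta<1$, then (H1) gives $F_{k-1}B\subset V^1B$, so that $F_{k-1}M=0$. If $\beta=1$, then $s+1=-t\partial_t$ maps $F_{k-1}B$ into $tF_kB\subset V^2B$. Thus $F_{k-1}M\subset\ker N\subset L_0M$, while $j\geq e-1\geq1$. This proves the claim.

By the claim and (H2), the class of $u$ in $\gr^L_jM$ is a nonzero section of $F_kP_j$, and $F_{k-1}P_j=0$. By (H3), $S(N^ju,u)$ is a nonzero measure of constant sign. Now (\ref{res}) forces $j=e-1$, and the result follows.
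\end{proof}

\section{Poles and Roots for Mappings}

Assume that $\f$ is not a submersion at $p$. We first choose the Zariski neighborhood $X$ of $p$. The polynomial $b_{g,(x,y)}$ does not change when $y$ is multiplied by a nonzero scalar, and $X\times\mathbb{P}^{l-1}\rightarrow X$ is proper. After removing finitely many closed sets from $X$, we therefore have
\begin{equation}\label{shrink}
b_{\f}=b_{\f,p},\qquad\widetilde{b}_{g|_Y}=\operatorname{lcm}\{\widetilde{b}_{g,(p,y)}\mid y\neq0\}.
\end{equation}
There is a $y\neq0$ with $\sum_iy_i\,df_i(p)=0$, and both $g$ and $dg$ vanish at $(p,y)$. Hence $\widetilde{b}_{g|_Y}\neq1$.

Throughout this section, $-\alpha$ denotes the largest root of $\widetilde{b}_{g|_Y}$ and $m$ its multiplicity. We put $G_s=|g|^{2s}/\Gamma(s+1)$.

\subsection{Averaging over spheres}

\begin{proposition}\label{average}
Assertions (1)--(3) of Theorem \ref{main} hold on $X$ for these numbers $\alpha$ and $m$.
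\end{proposition}

\begin{proof}
Let $d\omega$ be the invariant probability measure on the unit sphere $S^{2l-1}\subset\C^l$. Unitary invariance and the beta integral give, for $t\in\C^l$ and $\re(s)>0$,
\begin{equation}\label{beta}
\frac{1}{\Gamma(s+1)}\int_{S^{2l-1}}\Big|\sum_i\omega_it_i\Big|^{2s}d\omega=\frac{\Gamma(l)}{\Gamma(s+l)}\,|t|^{2s}.
\end{equation}
Let $\chi\geq0$ be a radial test function on $\C^l\smallsetminus\{0\}$ which is positive on $S^{2l-1}$. By (\ref{beta}) and analytic continuation,
\[
\langle G_s,\Phi\otimes\chi\rangle=\Gamma(l)\,A_\chi(s)\,\widetilde{Z}_\Phi(s,\f),\qquad A_\chi(s)=\int\chi(y)|y|^{2s}|dy|.
\]
The function $A_\chi$ is entire and positive on the real axis. It is nonzero at any prescribed $s$ if $\chi$ is supported close enough to the sphere. So (1) follows from Theorem \ref{dly}.

Let $\mu$ be the measure given by Proposition \ref{sign} for $g|_Y$. Then
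\[
\lim_{s\rightarrow-\alpha}(s+\alpha)^m\widetilde{Z}_\Phi(s,\f)=\frac{1}{\Gamma(l)A_\chi(-\alpha)}\int_Y\Phi(x)\chi(y)\,d\mu.
\]
By (\ref{shrink}), the support of $\mu$ contains a point $(p,y)$ with $|y|=1$. Since $\mu$ has constant sign, (2) follows. Finally, (3) follows from (\ref{cdmo}) and (\ref{shrink}).
\end{proof}

\subsection{The contribution of $y=0$}

\begin{proposition}\label{small}
(1) If $\alpha\leq l$, then $-\alpha$ is the largest root of $\widetilde{b}_{\f,p}$, and its multiplicity is $m$.

\noindent(2) If $\alpha>l$, then $V\cap X$ has pure codimension $l$. The largest root of $b_{\f}$ is $-l$, and it is simple. Moreover $-l$ is a root of $\widetilde{b}_{g,(x,0)}$ for every $x\in V\cap X$.
\end{proposition}

\begin{proof}
In polar coordinates $y=r\omega$ we have $G_s|_Y=r^{2s}K_s$, where $K_s$ is a meromorphic family of distributions on $X\times S^{2l-1}$. It has the same poles as $G_s|_Y$, with the same orders. For a test function $\phi$ on $W$, set $\phi_r(x,\omega)=\phi(x,r\omega)$. Then
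\begin{equation}\label{polar}
\langle G_s,\phi\rangle=\frac{\langle K_s,\phi_0\rangle}{2(s+l)}+\int_0^\infty r^{2s+2l-1}\big\langle K_s,\phi_r-\mathbf{1}_{[0,1]}(r)\phi_0\big\rangle\,dr.
\end{equation}
Since $\phi_r-\phi_0=O(r)$ in every $C^k$ norm, the integral is meromorphic on $\re(s)>-l-\frac12$, with poles no worse than those of $K_s$. By (\ref{beta}), $\langle K_s,\phi_0\rangle$ is a positive constant times $\widetilde{Z}_{\phi(\cdot,0)}(s,\f)$.

Suppose that $\alpha\leq l$. By (\ref{polar}) and Proposition \ref{average}, the largest pole of $G_s$ on $W$ is $-\alpha$. Its order is $m$ if $\alpha<l$, and $m+1$ if $\alpha=l$. Theorem \ref{dly} and (\ref{mustata}) now give (1).

Suppose that $\alpha>l$. Then $Z_\Phi(s,\f)$ has no pole in $\re(s)>-l$ for $\Phi$ supported in $X$. Proposition \ref{first} and (\ref{lct}) give $c_x=\operatorname{codim}_xV=l$ for all $x\in V\cap X$. They also give $\widetilde{Z}_\Phi(-l,\f)\neq0$ for $\Phi$ positive at $x$. By (\ref{polar}), the largest pole of $G_s$ is $-l$ and it is simple, both on $W$ and near each point $(x,0)$ with $x\in V\cap X$. We conclude as before.
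\end{proof}

\subsection{The integer roots}

When $\alpha>l$ we have to look past the first root of $b_{\f}$, and Theorem \ref{dly} no longer applies on $W$. We use perverse sheaves instead. Recall that $\C_T[\dim T]$ is perverse if $T$ is a local complete intersection of pure dimension.

\begin{lemma}\label{perverse}
Let $T$ be a local complete intersection of pure dimension $d$. A perverse subsheaf of $\C_T[d]$ whose support is $T$ equals $\C_T[d]$.
\end{lemma}

\begin{proof}
On a dense open subset of each component of $T$, the sheaf $\C_T[d]$ is simple. Hence the quotient $P$ has support of dimension less than $d$, and its cohomology sheaves vanish in degrees $\leq-d$. Therefore $\operatorname{Hom}(\C_T[d],P)=H^{-d}(T,P)=0$, and $P=0$.
\end{proof}

\begin{proposition}\label{large}
If $\alpha>l$, then $b_{\f}=(s+l)\,\widetilde{b}_{g|_Y}\,q$, where $q$ is a polynomial whose roots are integers strictly less than $-\alpha$. In particular $-\alpha$ is the largest root of $\widetilde{b}_{\f,p}$, and its multiplicity is $m$.
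\end{proposition}

\begin{proof}
If $l=1$, then $g|_Y$ is a unit times $f_1$, and the assertion holds with $q=1$. Assume that $l\geq2$, and write $V$ for $V\cap X$. By (\ref{mustata}), $\widetilde{b}_{g|_Y}$ divides $b_{\f}$. Proposition \ref{small}(2) then shows that the stated identity defines a polynomial $q$, with $q(-l)\neq0$.

Put $Q=\mathcal{D}_W[s]g^s/\mathcal{D}_W[s]g^{s+1}$, and let $Q_a$ be the direct summand on which $s+a$ is nilpotent. The order of nilpotency of $s+a$ on $Q_a$, respectively on $Q_a|_Y$, is the multiplicity of $-a$ in $b_{g|_W}$, respectively in $b_{g|_Y}$.

\smallskip
\textbf{Step 1} (The roots of $q$ are integers less than $-l$). The class of $b_{g|_Y}(s)g^s$ in $Q$ is supported on $y=0$. So it is killed by all monomials $y^\gamma$ of some degree $J$. Let $E=\sum_iy_i\partial_{y_i}$. Then $Eg^s=sg^s$ and
\[
\sum_{|\gamma|=J}\frac{J!}{\gamma!}\,\partial_y^\gamma y^\gamma=\prod_{j=0}^{J-1}(E+l+j).
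\]
Hence $b_{g|_W}$ divides $b_{g|_Y}\prod_{j<J}(s+l+j)$, as required.

\smallskip
\textbf{Step 2} (Nearby cycles). Let $\mathcal{N}_k=\mathcal{D}_W[s]g^{s-k}\otimes_{\C[s]}\C[s]_{(s)}$. These modules increase with $k$, and a shift of $s$ gives $\mathcal{N}_k/\mathcal{N}_{k-1}\cong Q_k$. They are all equal to one module $\mathcal{N}$ for large $k$, and to $\mathcal{N}_0$ for $k\leq0$.

We identify regular holonomic modules with perverse sheaves. Then $\Psi=\mathcal{N}/\mathcal{N}_0$ is the sheaf of unipotent nearby cycles of $\C_W[n+l]$ along $g$, and $s$ is a nonzero multiple of the logarithm of the monodromy, see \cite{B-B}. For the constant sheaf on a manifold, the canonical map is surjective and the variation is injective. Thus, with $H=g^{-1}(0)$,
\[
\ker(s|_\Psi)\cong\C_H[n+l-1],\qquad\Psi/\ker(s|_\Psi)\cong\varphi_1,
\]
where $\varphi_1$ is the unipotent summand of the perverse sheaf $\varphi$ of vanishing cycles.

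The roots of $b_{\f}$ are at most $-l\leq-2$. Hence $-1$ is a simple root of $b_{g|_W}$, and $Q_k=0$ for $1<k<l$. In particular $\mathcal{N}_1/\mathcal{N}_0\cong Q_1$ lies in $\ker(s|_\Psi)$. Its support is $H$, so it equals $\ker(s|_\Psi)$ by Lemma \ref{perverse}. We obtain
\[
Q_l\cong\mathcal{N}_l/\mathcal{N}_1\subset\mathcal{N}/\mathcal{N}_1\cong\varphi_1.
\]

\smallskip
\textbf{Step 3} (No nonzero submodule of $\mathcal{N}/\mathcal{N}_l$ is supported on $y=0$). Let $\pi:W\rightarrow X$ be the projection and $\iota:X\rightarrow W$ the zero section. Since $g$ is linear in $y$, the dimensional reduction theorem \cite[Theorem A.1]{Da} gives $R\pi_!\varphi\cong\C_V[n-l]$. The complex $\varphi$ is conic in $y$, so $\iota^!\varphi\cong R\pi_!\varphi$ by \cite[Proposition 3.7.5]{K-S}. By Proposition \ref{small}(2), $\C_V[n-l]$ is perverse. The largest perverse subsheaf of $\varphi$ supported on $y=0$ is therefore
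\[
\iota_*{}^p\mathcal{H}^0(\iota^!\varphi)\cong\C_{V\times\{0\}}[n-l].
\]
Since $\alpha>l$, we have $Q_l|_Y=0$, so $Q_l$ is contained in this subsheaf. By Proposition \ref{small}(2), the support of $Q_l$ is all of $V\times\{0\}$. Lemma \ref{perverse} shows that $Q_l$ is the whole subsheaf.

Now take a submodule of $\mathcal{N}/\mathcal{N}_l\cong\varphi_1/Q_l$ supported on $y=0$. Its inverse image in $\varphi_1$ is also supported on $y=0$, and so it equals $Q_l$. Hence the submodule is zero.

\smallskip
\textbf{Step 4} (Conclusion). We may assume that $q\neq1$. By Step 1, there is a smallest integer $a>l$ with $Q_a\neq0$. Then $Q_a\cong\mathcal{N}_a/\mathcal{N}_l$ embeds in $\mathcal{N}/\mathcal{N}_l$. By Step 3, a power of $s+a$ which kills $Q_a|_Y$ also kills $Q_a$. Thus $-a$ has the same positive multiplicity in $b_{g|_Y}$ and in $b_{g|_W}$. It follows that $a\geq\alpha$ and $q(-a)\neq0$. By Step 1 and the minimality of $a$, every root of $q$ is less than $-a$.
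\end{proof}

\section{Weighted Homogeneous Mappings}

Give the variables $x_1,\ldots,x_n$ positive integer weights $w_1,\ldots,w_n$. In this section the $f_i$ vanish to order at least two at the origin, and $V$ has codimension $l$ there. Let $d_i$ be the smallest weight of a monomial of $f_i$, and order the equations so that $d_1\leq\dots\leq d_l$. Put
\[
\Delta=\sum_{i=1}^nw_i-\sum_{i=1}^ld_i.
\]
The upper bound of Chen, Dirks and Musta\c{t}\u{a} \cite{C-D-M2} is
\begin{equation}\label{upper}
\me_0(V)\leq\min_{1\leq i\leq l}\Big\{i+\frac{w_1+\dots+w_n-d_1-\dots-d_i}{d_i}\Big\}\leq l+\frac{\Delta}{d_l}.
\end{equation}
For the opposite inequality we let the torus act on the measure of Proposition \ref{sign}.

\begin{theorem}\label{weighted}
Assume that each $f_i$ is weighted homogeneous and that $\Delta\geq0$. Let $\alpha'$ be the minimum of $\me_x(V)$ over $x\in V\smallsetminus\{0\}$, with $\alpha'=\infty$ if the singularity is isolated. Then the following assertions hold.

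\noindent(1) $\me_0(V)=\min\{\alpha',\,l+\Delta/d_l\}$.

\noindent(2) If $\Delta>0$ and $l+\Delta/d_l<\alpha'$, then $-l-\Delta/d_l$ is a simple root of $b_{\f,0}$. It is also a simple pole of $\widetilde{Z}_\Phi(s,\f)$ for every $\Phi$ positive at $0$.
\end{theorem}

\begin{proof}
Every nonempty closed subset of $\C^n$ which is invariant under the weighted dilations contains $0$. So (\ref{shrink}) holds with $X=\C^n$ and $p=0$, and $\alpha=\me_0(V)$ satisfies $\alpha\leq\alpha'$. In view of (\ref{upper}), both parts reduce to the case $\alpha<\alpha'$. In this case the polar part of $G_s|_Y$ at $-\alpha$ is supported on $x=0$, by Theorem \ref{dly} and (\ref{cdmo}).

For $1\leq j\leq l$ and $\lambda>0$, define
\[
T_{j,\lambda}(x,y)=(\lambda^{w_1}x_1,\ldots,\lambda^{w_n}x_n,\lambda^{d_j-d_1}y_1,\ldots,\lambda^{d_j-d_l}y_l).
\]
Then $g\circ T_{j,\lambda}=\lambda^{d_j}g$, and $T_{j,\lambda}$ multiplies the Lebesgue measure by $\lambda^{2(\Delta+ld_j)}$. Consequently the measure $\mu$ of Proposition \ref{sign} for $g|_Y$ satisfies
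\begin{equation}\label{scale}
|\mu|(T_{j,\lambda}C)=\lambda^{2(\Delta-d_j(\alpha-l))}\,|\mu|(C)
\end{equation}
for every compact $C\subset Y$.

(1) Let $j$ be the smallest index such that $y_j$ does not vanish identically on the support of $\mu$. Choose a compact subset $C$ of the support on which $y_j$ has no zero, with $|\mu|(C)>0$. On $C$ we have $x=0$ and $y_i=0$ for $i<j$. For $\lambda\geq1$, the map $T_{j,\lambda}$ preserves $y_j$ and does not increase $|y_i|$ for $i>j$. So the sets $T_{j,\lambda}C$, $\lambda\geq1$, all lie in one compact subset of $\{y_j\neq0\}$, and their measures are bounded. By (\ref{scale}),
\begin{equation}\label{lower}
\alpha\geq l+\frac{\Delta}{d_j}.
\end{equation}
Since $\Delta\geq0$ and $d_j\leq d_l$, this and (\ref{upper}) give $\alpha=l+\Delta/d_l$.

(2) Let $R\subset Y$ be defined by $x=0$ and by $y_i=0$ for all $i$ with $d_i<d_l$. We claim that the polar part of $G_s|_Y$ at $-\alpha$ is supported on $R$. Otherwise, Proposition \ref{sign} applied on $Y\smallsetminus R$ gives a nonzero measure there, supported on $x=0$ and satisfying (\ref{scale}). The corresponding index $j$ has $d_j<d_l$, so that $\{y_j\neq0\}\subset Y\smallsetminus R$. The argument above yields (\ref{lower}). Since $\Delta>0$, this contradicts $\alpha=l+\Delta/d_l$.

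Suppose that $m\geq2$, and let $\mu'$ be the coefficient of $(s+\alpha)^{1-m}$ in $G_s|_Y$. From $T_{l,\lambda}^*G_s=\lambda^{2d_ls}G_s$ we get
\[
T_{l,\lambda}^*\mu'=\lambda^{-2d_l\alpha}\big(\mu'+2d_l(\log\lambda)\,\mu\big).
\]
On the other hand, $T_{l,\lambda}$ fixes $R$ pointwise and acts diagonally on the normal coordinates. As $\mu'$ is supported on $R$, it is locally a finite sum of normal derivatives of distributions on $R$. Hence, for each test function $\phi$, the function $\langle T_{l,\lambda}^*\mu',\phi\rangle$ is a finite linear combination of powers of $\lambda$. This forces $\mu=0$, a contradiction. Thus $m=1$, and Theorem \ref{main} finishes the proof.
\end{proof}

For a weighted homogeneous isolated singularity, (\ref{upper}) and Theorem \ref{weighted} show that $\Delta\geq0$ is equivalent to $\me_0(V)\geq l$, that is, to $V$ being Du Bois.

\begin{corollary}
Assume that $\Delta\geq0$, and that the weighted initial forms of $f_1,\ldots,f_l$ define a complete intersection of codimension $l$ with an isolated singularity. Then $\me_0(V)=l+\Delta/d_l$. In particular, the cone over any smooth Fano or Calabi-Yau complete intersection in $\mathbb{P}^{n-1}$ of degrees $2\leq d_1\leq\dots\leq d_l$ has minimal exponent $l+(n-d_1-\dots-d_l)/d_l$.
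\end{corollary}

\begin{proof}
The equations $\lambda^{-d_i}f_i(\lambda^{w_1}x_1,\ldots,\lambda^{w_n}x_n)$ define a family whose fibers are isomorphic to $V$ for $\lambda\neq0$. The fiber at $\lambda=0$ is defined by the initial forms. The minimal exponent is lower semicontinuous in families of local complete intersections of fixed codimension \cite{C-D-M-O}. So Theorem \ref{weighted} gives $\me_0(V)\geq l+\Delta/d_l$, and (\ref{upper}) gives equality.
\end{proof}

\begin{example}\label{ex}
Take $n=4$, all weights equal to $1$, and
\[
\f=(x_1^3+x_2^3,\ x_3^4-x_1^4,\ x_4^4-x_1^4).
\]
Then $V$ is the cone over $48$ reduced points, and $\Delta=-7$. The first bound in (\ref{upper}) is $5/4$, and it is attained by general forms of degrees $3,4,4$, by \cite{C-D-M2}. However, for the weights $(4,4,3,3)$ every monomial of $\f$ has weight at least $12$. Hence $c_0\leq14/12<l$, and so $\me_0(V)=c_0\leq7/6$ by Proposition \ref{first} and Theorem \ref{main}. Thus, when $\Delta<0$, the minimal exponent of an isolated singularity is not determined by the weights and degrees.
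\end{example}

\end{document}
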